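\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\Hom{\mathrm{Hom}}
\def\End{\mathrm{End}}
\def\id{\mathrm{id}}
\def\opp{\mathrm{opp}}
\def\NXN{{}_N\mathcal{X}_N}
\def\MXM{{}_M\mathcal{X}_M}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cT{\mathcal{T}}
\def\cX{\mathcal{X}}
\def\cY{\mathcal{Y}}
\def\a{\alpha}
\def\be{\beta}
\def\e{\varepsilon}
\def\la{\lambda}
\def\si{\sigma}
\def\lan{\langle}
\def\ran{\rangle}

\title{\bf Automatic finite depth and duality for\\ generalized Longo-Rehren subfactors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kawahigashi identified the generalized Longo-Rehren subfactor of a non-degenerately braided subfactor of finite depth with the dual of a Longo-Rehren subfactor. We show that the finite depth hypothesis is redundant for irreducible subfactors: an irreducible braided subfactor of finite index has finite depth as soon as the braiding is non-degenerate, and also as soon as chiral locality holds. We then prove a duality theorem for an arbitrary braided system, finite or not, degenerate or not. The basic construction of the generalized Longo-Rehren subfactor contains a canonical family of operators obeying the Longo-Rehren relations, and this family generates it exactly when the braiding is non-degenerate. As applications, every finite index inclusion of conformal nets has finite depth, and every finite index of an irreducible sector is a cyclotomic integer. Rationality is not assumed.
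\end{abstract}

\section{Introduction}

Longo and Rehren \cite{LR} associated a subfactor with a finite system of endomorphisms, and Izumi \cite{I} analyzed its sectors by means of half-braidings. Rehren \cite{R2} extended the construction to a pair of extensions of such systems. Its main instance comes from the two $\a$-inductions \cite{LR,X,BEK1} of a braided system $\NXN$ along a subfactor $N\subset M$. Kawahigashi \cite[Theorem 2.7]{K}, building on \cite{BEK3}, proved that this {\sl generalized Longo-Rehren subfactor} is dual to the Longo-Rehren subfactor of the system $\MXM$. He assumed that $N\subset M$ has finite depth, that $\NXN$ is finite, and that the braiding is non-degenerate.

The theorem is now well understood within the theory of modular categories. Bischoff, Kawahigashi and Longo \cite{BKL} identified Rehren's $Q$-system with the full center studied in \cite{KR}. The full center is a Lagrangian algebra in the sense of \cite{DMNO}, and Bischoff \cite{B} showed that the dual of any Lagrangian $Q$-system is of Longo-Rehren type. These results all start from a fusion category. For infinite systems we have Masuda's version of the Longo-Rehren construction \cite{Ma}, general constructions of discrete extensions \cite{DG,XZ}, and the compact hypergroup of a local discrete subfactor \cite{BDG}. It is also known that a unitary braiding implies amenability \cite{LRo,NY}. Amenability alone does not imply finite depth, as representations of compact groups show.

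In this paper we examine each hypothesis of Kawahigashi's theorem. Our main result, Theorem \ref{depth}, says that an irreducible braided subfactor of finite index has finite depth if its dual canonical endomorphism contains no non-trivial transparent boson, or if chiral locality holds. The first condition follows from non-degeneracy. Thus, for an irreducible subfactor and the system it generates, Kawahigashi's theorem is true with no assumption on the depth (Theorem \ref{main}). Examples show that this fails for reducible subfactors, and that a single transparent boson permits infinite depth. To our knowledge Theorem \ref{depth} is new. The proof combines a gap for monodromy operators with amenability. It is modeled on the familiar argument that amenability and property (T) together force finiteness.

We next drop finiteness and non-degeneracy altogether. A literal isomorphism with the dual of a Longo-Rehren subfactor is impossible for an infinite system, since the latter has no normal conditional expectation. Theorem \ref{dual} gives the statement which does hold. The basic construction of the generalized Longo-Rehren subfactor always contains operators satisfying the Longo-Rehren relations, and we determine the algebra they generate. It is the whole basic construction if and only if the braiding is non-degenerate.

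Finally we turn to conformal nets. For a finite index subnet of a completely rational net, finite depth follows from \cite{KLM,L2}. We prove it for every conformal net. We also show that the index of an irreducible sector, if finite, is a cyclotomic integer. Restrictions on small values of the index were obtained by Longo \cite{L0} and Rehren \cite{R3}, and cyclotomicity was known for fusion categories \cite{ENO}.

\section{Braided subfactors and finite depth}
\label{sec:depth}

All factors have separable preduals. A {\sl system} $\NXN$ on a type III factor $N$ is a countable set of inequivalent irreducible endomorphisms of finite dimension. It contains $\id$ and is closed, up to equivalence, under conjugation and irreducible decomposition of products. We write $\cC$ for the category of finite direct sums, $d_\la$ for the dimension, and $\lan\la,\mu\ran=\dim\Hom(\la,\mu)$.

We assume that $\cC$ has a braiding $\e=\e^+$. {\sl Braidings are always unitary.} We put $\e^-(\la,\mu)=\e(\mu,\la)^*$ and $m(\la,\mu)=\e(\mu,\la)\e(\la,\mu)$. A sector $\la$ is {\sl transparent} if $m(\la,\mu)=1$ for all $\mu$. Let $\cT\subset\NXN$ be the set of transparent sectors. The braiding is {\sl non-degenerate} if $\cT=\{\id\}$.

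For irreducible $\nu\prec\la\mu$, the monodromy $m(\la,\mu)$ acts on $\nu$ by $\omega_\nu/\omega_\la\omega_\mu$, where $\omega$ is the twist. Each $e\in\cT$ has $\omega_e=1$ or $-1$, and is called a {\sl boson} or a {\sl fermion} accordingly. If $e\in\cT$ and $e\prec\mu\bar\mu$ with $\mu$ irreducible, then $\mu\prec e\mu$, and so $e$ is a boson.

Let $s(\la,\mu)$ be the normalized trace of $m(\la,\mu)$. We recall its standard properties \cite{R1,Mu}. It is symmetric, $s(\la,\bar\mu)=\overline{s(\la,\mu)}$, and $|s(\la,\mu)|\le1$. We have $s(\la,\mu)=1$ if and only if $m(\la,\mu)=1$. For irreducible $\mu$, the normalized partial trace of $m(\la,\mu)$ over $\la$ is the scalar $s(\la,\mu)$, and
$$\chi_\mu(\la)=d_\la s(\la,\mu)$$
defines a $*$-character of the commutative fusion algebra $\mathbb{C}[\NXN]$.

Define a linear functional on the fusion algebra by $\tau(\la)=d_\la$ for $\la\in\cT$, and $\tau(\la)=0$ for the other $\la\in\NXN$. Our first lemma replaces the orthogonality relation of \cite{R1} when the system is infinite.

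\begin{lemma}\label{average}
The functional $\tau$ is a pointwise limit of convex combinations of the characters $\chi_\mu$, $\mu\in\NXN$.
\end{lemma}

\begin{proof}
Since $\chi_\la$ is multiplicative, we have
$$s(\la,\mu)s(\la,\nu)=\sum_{\kappa}\frac{\lan\mu\nu,\kappa\ran d_\kappa}{d_\mu d_\nu}\,s(\la,\kappa).$$
So the convex hull of the functions $s(\,\cdot\,,\mu)$ on $\NXN$ is closed under products. Let $S$ be a non-empty finite set of non-transparent sectors. For $\la\in S$ choose $\mu_\la$ with $s(\la,\mu_\la)\ne1$, and put
$$f=\frac1{|S|}\sum_{\la\in S}\frac{s(\,\cdot\,,\id)+s(\,\cdot\,,\mu_\la)}{2}.$$
Then $f=1$ on $\cT$ and $|f|<1$ on $S$. The powers of $f$ give the approximation.
\end{proof}

The point of the next estimate is that it is uniform in $\mu$.

\begin{lemma}\label{norm}
For $\la,\mu\in\NXN$ we have
\begin{align}
\|m(\la,\mu)-1\|^2&\le 2d_\la^2\,|1-s(\la,\mu)|,\label{n1}\\
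\|m(\la,\mu\bar\mu)-1\|&\le\|m(\la,\mu)-1\|+\|m(\la,\bar\mu)-1\|.\label{n2}
\end{align}
\end{lemma}

\begin{proof}
If $\kappa\prec\la\mu$ is irreducible, then $\mu\prec\bar\la\kappa$, and so $d_\kappa/d_\la d_\mu\ge d_\la^{-2}$. Thus each non-zero projection in $\Hom(\la\mu,\la\mu)$ has normalized trace at least $d_\la^{-2}$. The normalized trace of $|m(\la,\mu)-1|^2$ is $2-2\,\mathrm{Re}\,s(\la,\mu)$, and (\ref{n1}) follows. The identity
$$m(\la,\mu\bar\mu)=\e(\mu,\la)\,\mu(m(\la,\bar\mu))\,\e(\la,\mu)$$
gives (\ref{n2}).
\end{proof}

Now let $N\subset M$ be a subfactor of finite index, with inclusion map $\iota$ and minimal expectation $E_N$. Put $\gamma=\iota\bar\iota$ and $\theta=\bar\iota\iota$, and assume $\theta\in\cC$. The subfactor has {\sl finite depth} if only finitely many irreducible sectors occur in the powers of $\theta$.

There is an isometry $v\in\Hom(\id_M,\gamma)$ such that $M=Nv$ and $E_N(vv^*)$ is a non-zero scalar. The $\a$-induced endomorphisms of $M$ are determined by
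$$\a^\pm_\mu(n)=\mu(n)\quad(n\in N),\qquad \a^\pm_\mu(v)=\e^\pm(\mu,\theta)^*v.$$
{\sl Chiral locality} means $\e(\theta,\theta)v^2=v^2$, that is, the $Q$-system of $\theta$ is commutative. See \cite{LR,BEK1} for these facts.

\begin{lemma}\label{gap}
Suppose that $N\subset M$ is irreducible and that $\theta$ contains no transparent boson other than $\id$. Then there are a finite set $S\subset\NXN$ containing $\id$ and a number $\delta>0$ with the following property. If $\mu\in\NXN$ satisfies $|1-s(\la,\mu)|<\delta$ for all $\la\in S$, then $m(\theta,\mu)=1$.
\end{lemma}

\begin{proof}
For each non-transparent irreducible $\nu\prec\theta$, choose $\la_\nu\in\NXN$ with $m(\la_\nu,\nu)\neq1$. Let $S$ consist of the $\la_\nu$ and the irreducible summands of $\theta$. Choose $0<\eta\le1$ such that $2\eta\le\|m(\la_\nu,\nu)-1\|$ for all these $\nu$. Then choose $\delta>0$ such that $2d_\la^2\delta\le\eta^2$ for all $\la\in S$.

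Let $\mu$ be as in the statement. By (\ref{n1}), both $m(\la,\mu)$ and $m(\la,\bar\mu)$ are at distance less than $\eta$ from $1$, for all $\la\in S$. By (\ref{n2}),
$$\|m(\la_\nu,\mu\bar\mu)-1\|<\|m(\la_\nu,\nu)-1\|.$$
Hence no non-transparent summand $\nu$ of $\theta$ occurs in $\mu\bar\mu$. The non-trivial transparent summands of $\theta$ are fermions, so they do not occur in $\mu\bar\mu$ either. It follows that
$$\lan\iota\mu,\iota\mu\ran=\lan\theta,\mu\bar\mu\ran=1,$$
that is, $\mu(N)'\cap M=\mathbb{C}$.

Put $y=\a^-_\mu(v)^*\a^+_\mu(v)=v^*m(\theta,\mu)^*v$. For $x\in M$ we have $\gamma(x)\in N$, and therefore
$$y\,\a^+_\mu(x)=\a^-_\mu(v)^*\,\mu(\gamma(x))\,\a^+_\mu(v)=\a^-_\mu(x)\,y.$$
In particular $y$ commutes with $\mu(N)$, so it is a scalar. It is non-zero, because $\|y-1\|\le\|m(\theta,\mu)-1\|<1$. Thus $\a^+_\mu=\a^-_\mu$, and $\e^+(\mu,\theta)^*v=\e^-(\mu,\theta)^*v$. Multiplying by $v^*$ on the right and applying $E_N$, we get $\e^+(\mu,\theta)=\e^-(\mu,\theta)$.
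\end{proof}

We use amenability in the following form, due to Longo and Roberts \cite{LRo}; see also \cite[Theorem 3.5]{NY}. In a rigid $C^*$-tensor category with simple unit and a unitary braiding, multiplication by an object $h$ on $\ell^2(\NXN)$ has norm $d_h$. The vector $\id$ is cyclic for the commutative fusion algebra, hence separating for its weak closure. So the spectral theorem gives
\begin{equation}\label{amen}
\lim_{n\to\infty}\lan(\bar hh)^n,\id\ran^{1/2n}=d_h.
\end{equation}

\begin{proposition}\label{finite}
Under the assumptions of Lemma \ref{gap}, suppose also that $\cT$ is finite. Then $N\subset M$ has finite depth.
\end{proposition}

\begin{proof}
Take $S$ and $\delta$ from Lemma \ref{gap}, and put $h=\bigoplus_{\la\in S}\la$. On the compact set $\{(z_\la)_{\la\in S}: |z_\la|\le1,\ z_{\id}=1\}$, the function $|\sum d_\la z_\la|$ attains the value $d_h$ only at $(1,\dots,1)$. Hence there is $c$ with $0<c<d_h$ such that
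\begin{equation}\label{near}
|\chi_\mu(h)|>c\quad\Longrightarrow\quad m(\theta,\mu)=1.
\end{equation}
By (\ref{amen}) we can fix $n$ such that
$$a=d_h^{-2n}\bigl(\lan(\bar hh)^n,\id\ran-c^{2n}\bigr)>0.$$

Let $Y$ be any finite set of irreducible sectors occurring in powers of $\theta$. Put $y=\sum_{\kappa\in Y}d_\kappa\kappa$ and $w_Y=\sum_{\kappa\in Y}d_\kappa^2$. We claim that, for every $\mu\in\NXN$,
\begin{equation}\label{key}
w_Y^2\,d_h^{-2n}\bigl(\chi_\mu((\bar hh)^n)-c^{2n}\bigr)\le\chi_\mu(y^*y).
\end{equation}
If $|\chi_\mu(h)|\le c$, the left side is not positive, and the right side is $|\chi_\mu(y)|^2$. Otherwise $\chi_\mu(y)=w_Y$ by (\ref{near}), and the left side is at most $w_Y^2$. This proves the claim.

By Lemma \ref{average}, we may replace $\chi_\mu$ by $\tau$ in (\ref{key}). Since $\tau((\bar hh)^n)\ge\lan(\bar hh)^n,\id\ran$, we obtain
$$a\,w_Y^2\le\tau(y^*y)=\sum_{e\in\cT}d_e\sum_{\kappa,\kappa'\in Y}d_\kappa d_{\kappa'}\lan\kappa',\kappa e\ran\le w_Y\sum_{e\in\cT}d_e^2.$$
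So $|Y|\le w_Y\le a^{-1}\sum_{e\in\cT}d_e^2$, and this bound does not depend on $Y$.
\end{proof}

This settles the non-degenerate case. To go further we use M\"uger's crossed product $\cD$ of $\cC$ by its transparent bosons \cite[Sections 3, 4]{Mu}, which is defined for infinite systems too. It has the following properties.
\begin{enumerate}
\item[(a)] $\cD$ is a rigid $C^*$-tensor category with simple unit and a unitary braiding. It contains $\cC$ as a braided tensor subcategory, not full in general, with the same dimensions and twists. Each object of $\cD$ is a subobject of an object of $\cC$.
\item[(b)] A compact group $G$ acts on $\cD$ by tensor $*$-automorphisms fixing $\cC$ pointwise. For $\la,\mu\in\cC$ we have, as $G$-modules,
$$\Hom_\cD(\la,\mu)=\bigoplus_e\Hom_\cC(e\la,\mu)\otimes V_e.$$
Here $e$ runs over the bosons in $\cT$, the $V_e$ are inequivalent irreducible representations with $\dim V_e=d_e$, and $V_{\id}$ is trivial.
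\end{enumerate}
We can realize $\cD$ by a system on a type III factor \cite{HY}. Its connected $Q$-systems then come from irreducible subfactors \cite{L1}.

\begin{lemma}\label{closure}
Every connected $Q$-system in $\cD$ generates a finite system.
\end{lemma}

\begin{proof}
Let $z$ be an irreducible transparent object of $\cD$, and take $\la\in\NXN$ with $z\prec\la$. For $\mu\in\NXN$, the partial trace of $m(\la,\mu)$ over $\mu$ is the scalar $s(\la,\mu)$, and it restricts to $1$ on $z$. So $\la\in\cT$. If $z$ is a boson, so is $\la$. Then $\la$ is a multiple of $\id$ in $\cD$ by (b), and $z\cong\id$. If $z,z'$ are transparent fermions, then $\bar zz'$ is a sum of transparent bosons, and hence $z\cong z'$.

Thus $\cD$ has at most two transparent sectors and no non-trivial transparent boson. Proposition \ref{finite} applies.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{depth}
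Let $N\subset M$ be an irreducible type III subfactor of finite index whose dual canonical endomorphism $\theta$ decomposes within a braided system, possibly infinite. Then $N\subset M$ has finite depth in each of the following cases.
\begin{enumerate}
\item $\theta$ contains no transparent boson other than $\id$. This holds in particular if the braiding is non-degenerate.
\item Chiral locality holds.
\end{enumerate}
\end{theorem}

\begin{proof}
Regard $\theta$ as a $Q$-system in $\cD$. Its multiplication makes $\Hom_\cD(\id,\theta)$ a finite dimensional $C^*$-algebra. In case 1 this algebra is $\mathbb{C}$, by (b). In case 2 it is commutative and acts centrally on $\theta$, so its minimal projections split the $Q$-system. In both cases $\theta=\bigoplus_i\theta_i$ is a finite direct sum of connected $Q$-systems in $\cD$. By Lemma \ref{closure} and commutativity of the fusion rules, $\theta$ generates a fusion subcategory $\cD_1$ of $\cD$. This subcategory is $G$-invariant.

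A fusion category has only finitely many tensor autoequivalences up to monoidal isomorphism \cite[Theorem 2.31]{ENO}. So the elements $g\in G$ whose restriction to $\cD_1$ is isomorphic to the identity form a subgroup of finite index. For such $g$, take a monoidal isomorphism $u$ from the identity to $g$. By polar decomposition we may take $u$ unitary. Since $g$ fixes the $Q$-system $\theta$, the unitary $u_\theta$ is an automorphism of this $Q$-system. Moreover $g$ acts on $\Hom_\cD(\id,\theta^n)$ as composition with $u_\theta^{\otimes n}$, for all $n$.

The automorphism group of $\theta$ is finite. Indeed, it permutes the $\theta_i$, and the automorphism group of $\theta_i$ is the Galois group of an irreducible subfactor of finite index. Therefore $G$ acts on all the spaces $\Hom_\cD(\id,\theta^n)$ through one finite quotient. By (b), the set $\cT_1$ of transparent bosons occurring in powers of $\theta$ in $\cC$ is finite.

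Let $\la,\mu\in\NXN$ occur in powers of $\theta$ and have a common summand in $\cD$. By (b), $\mu\prec e\la$ for a transparent boson $e$, and $e\in\cT_1$ because $e\prec\mu\bar\la$. So each of the finitely many irreducible objects of $\cD_1$ lies in only finitely many such $\la$. This proves finite depth.
\end{proof}

With no condition on the braiding at all, we still have the following.

\begin{corollary}\label{cyclo}
Let $\NXN$ be any braided system.
\begin{enumerate}
\item For $\la\in\NXN$, the number $d_\la^2$ is the square of an integer times the index of an irreducible subfactor of finite depth. In particular it is a cyclotomic integer.
\item If $\cC$ is finitely generated, then $\cD$ is graded by a finitely generated abelian group, with finitely many irreducible objects in each degree.
\end{enumerate}
\end{corollary}

\begin{proof}
By (b), $G$ acts ergodically on $\Hom_\cD(\la,\la)$, hence transitively on its minimal central projections. So all irreducible summands $z$ of $\la$ in $\cD$ have the same dimension, and $d_\la$ is an integer multiple of $d_z$. The connected $Q$-system $\bar zz$ has dimension $d_z^2$ and generates a fusion category by Lemma \ref{closure}. Dimensions in a unitary fusion category are cyclotomic integers \cite[Corollary 8.54]{ENO}. This proves 1.

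If $\cC$ is finitely generated, then $\cD$ has finitely many irreducible generators $z_i$. The $\bar z_iz_i$ generate a fusion subcategory $\cD_0$. By commutativity, $\cD_0$ contains $\bar zz$ for every irreducible $z$. So $\cD_0$ is the trivial component of the universal grading, whose group is abelian and generated by the degrees of the $z_i$. If $z,z'$ have the same degree, then $z'\prec xz$ for an irreducible $x\in\cD_0$. Hence each component is finite.
\end{proof}

\begin{remark}\label{examples}
The hypotheses of Theorem \ref{depth} cannot be omitted. Let $\si$ be an aperiodic automorphism of $N$ and $t$ an irrational number. Then $\e(\si^k,\si^l)=e^{2\pi itkl}$ is a non-degenerate braiding on $\{\si^k\}_{k\in\mathbb{Z}}$. The reducible subfactor $\{x\oplus\si(x)\}\subset M_2(N)$ generates this infinite system.

Next take the equivariantization of this braided category under $k\mapsto-k$. It has the fusion rules of $O(2)$, with irreducible objects $\id,e,x_1,x_2,\dots$. Only $\id$ and the boson $e$ are transparent. The irreducible subfactor given by $x_1$ has $\theta=\id\oplus e\oplus x_2$, index $4$, and infinite depth.
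\end{remark}

\section{Generalized Longo-Rehren subfactors}
\label{sec:GLR}

In this section $N\subset M$ is a subfactor of finite index, possibly reducible, and $\NXN$ is an arbitrary braided system with $\theta\in\cC$. Let $\MXM$ be the system of irreducible summands of the $\iota\la\bar\iota$, and $\cX$ the corresponding category. Let $\cX^\a\subset\cX$ be the subcategory generated by all $\a^\pm_\la$. We denote standard solutions of the conjugate equations by $r_\be\in\Hom(\id,\bar\be\be)$ and $\bar r_\be\in\Hom(\id,\be\bar\be)$, normalized by $r_\be^*r_\be=d_\be$. The transpose of a morphism $t$ is $t^\vee$.

We first say what the Longo-Rehren relations are. Let $\cY$ be a rigid $C^*$-tensor category, and $\cY^{\mathrm{mp}}$ the same category with the tensor product reversed. Let $P$ be a factor and $\pi:\cY\boxtimes\cY^{\mathrm{mp}}\to\End(P)$ a unitary tensor functor. A {\sl Longo-Rehren family} for $\pi$ consists of elements $R_\be$, $\be\in\cY$, of an algebra containing $P$, such that
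\begin{align}
R_\be\,x&=\pi(\be,\bar\be)(x)\,R_\be, &&x\in P,\tag{L1}\\
\pi(t,1)R_\be&=\pi(1,t^\vee)R_{\be'}, &&t\in\Hom(\be,\be'),\tag{L2}\\
R_\be R_{\be'}&=R_{\be\be'},\qquad R_{\id}=1,\tag{L3}\\
R_\be^*&=\pi(r_\be,r_\be)^*R_{\bar\be}.\tag{L4}
\end{align}
The structure unitaries of tensor functors are suppressed in such formulas.

The model is the Longo-Rehren subfactor $M\otimes M^\opp\subset L$ of $\MXM$; see \cite{LR}, \cite[Appendix A]{KLM}, and \cite{Ma} for infinite systems. It is irreducible and has a faithful normal expectation $E_L$. The factor $L$ is generated by $M\otimes M^\opp$ and a Longo-Rehren family $\{V_\be\}$ for $(\be,\be')\mapsto\be\otimes\bar\be'{}^{\opp}$. Its index is $\sum_{\be\in\MXM}d_\be^2$. With $j:M\to M^\opp$ the antilinear isomorphism, (L2) reads $(t\otimes1)V_\be=(1\otimes j(t^*))V_{\be'}$.

Put $A=N\otimes N^\opp$. For $\la,\mu\in\cC$ and $\phi\in\Hom(\a^-_\mu,\a^+_\la)$, put
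$$\Psi(\phi)=(\phi\otimes1)V_{\a^-_\mu}\in L.$$
We define the {\sl generalized Longo-Rehren subfactor} $A\subset P$ by letting $P$ be the von Neumann algebra generated by $A$ and all $\Psi(\phi)$. The restriction $E$ of $(E_N\otimes E_N^\opp)E_L$ to $P$ is a faithful normal expectation onto $A$. The relations (L1)--(L4) give
\begin{equation}\label{fields}
\begin{gathered}
\Psi(\phi)a=(\la\otimes\mu^\opp)(a)\Psi(\phi),\qquad
\Psi(\phi)\Psi(\phi')=\Psi(\phi\times\phi'),\\
(s_1\otimes j(s_2))\Psi(\phi)=\Psi(s_1\phi s_2^*),\qquad
\Psi(\phi)^*=(r_\la\otimes j(r_\mu))^*\Psi(\bar\phi).
\end{gathered}
\end{equation}
Here $a\in A$, the $s_i$ are morphisms of $\cC$, $\times$ is the tensor product of intertwiners, and $\bar\phi=(\phi^\vee)^*$. When $\phi,\phi'$ lie in the same space, we also get $\Psi(\phi)^*\Psi(\phi')=\mathrm{Tr}(\phi^*\phi')$.

So the span $P_0$ of the $A\Psi(\phi)$ is a weakly dense $*$-subalgebra of $P$. For a finite system, the coefficients of Rehren's $Q$-system \cite{R2} are the structure constants of the product $\phi\times\phi'$ in orthonormal bases. Our definition then agrees with his.

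Let $Z(\,\cdot\,)$ denote the Drinfeld center. Schauenburg's theorem \cite{S} gives a braided equivalence $Z(\cC)\cong Z(\cX)$, with no finiteness assumption. It sends $(\la,\e^\pm)$ to $\a^\pm_\la$ with the half-braiding of \cite[Section 3]{BEK3}. Let $\cB=\cC\boxtimes\cC^\opp\subset\End(A)$. We identify $\cC^\opp$ with $\cC$, braided by $\e^-$, through $\mu^\opp\mapsto\bar\mu$. Then $\cB$ has a braiding, again written $\e$, and $\la\otimes\mu^\opp$ is transparent if and only if $\la$ and $\mu$ are. We obtain a braided unitary tensor functor
$$F:\cB\to Z(\cX),\qquad F(\la\otimes\mu^\opp)=\a^+_\la\a^-_{\bar\mu}.$$
Its structure map $F(b)F(b')\to F(bb')$ moves $\a^-_{\bar\mu}$ across $F(b')$ by the half-braiding. The functor $F$ preserves dimensions, and the summands of the $F(b)$ form $\cX^\a$. Let $\iota_P$ be the inclusion of $A$ into $P$.

\begin{lemma}\label{psi}
For $b,c\in\cB$ there are linear bijections
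$$\psi:\Hom_\cX(F(b),F(c))\to\Hom(\iota_Pb,\iota_Pc)$$
which preserve composition and adjoints, and satisfy $\psi(F(s))=s$ and $\psi(t\otimes1)=\psi(t)$. In particular $A\subset P$ is irreducible.
\end{lemma}

\begin{proof}
For $c=\la\otimes\mu^\opp$, each element of $\Hom(\id,F(c))$ is uniquely of the form $t=\phi\,\bar r_\mu$. Set $\psi(t)=\Psi(\phi)$, and extend to direct sums. By (\ref{fields}) and naturality of the half-braiding,
$$\psi(F(s)t)=s\psi(t),\qquad\psi(t\otimes t')=\psi(t)\psi(t'),\qquad\psi(t)^*\psi(t')=t^*t',$$
the last for $t,t'$ in the same space. So $\psi$ is injective.

Let $c$ be irreducible and $\xi\in\Hom(\iota_P,\iota_Pc)$. For $t\in\Hom(\id,F(k))$ with $k$ irreducible, $E(\xi\psi(t)^*)$ lies in $\Hom(k,c)$. It is thus a scalar if $k=c$, and zero if $k\not\cong c$. After subtracting an element in the range of $\psi$, we may assume that all these scalars vanish. Then $E(\xi P_0)=0$, and $\xi=0$. So $\psi$ is surjective.

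For general $t\in\Hom(F(b),F(c))$, put $\psi(t)=c(r_b^*)\psi((t\otimes1)F(\bar r_b))$. Frobenius reciprocity and the three identities above give the assertions.
\end{proof}

From now on we omit $F$ and $\psi$. Thus the objects of $\cX^\a$ are pairs $(b,p)$ of an object $b\in\cB$ and a projection $p\in\Hom(\iota_Pb,\iota_Pb)$, and its morphisms are elements of $P$.

For $b\in\cB$, let $\rho_b$ and $\si_b$ be the two $\a$-inductions of $b$ from $A$ to $P$. They equal $b$ on $A$, and for $t\in\Hom_\cX(c,c')$ they are given by
\begin{equation}\label{ind}
\rho_b(t)=\e(b,c')^*\,t\,\e(b,c),\qquad\si_b(t)=\e(c',b)\,t\,\e(c,b)^*.
\end{equation}
By the braiding-fusion equations, these are $*$-endomorphisms of $P_0$, with $\rho_b\rho_c=\rho_{bc}$ and $\si_b\si_c=\si_{bc}$. We have $E\rho_b=bE=E\si_b$.

Fix a faithful normal state $\varphi$ on $A$. On $P_0$, both maps pull the state $\varphi E$ back to the faithful normal state $\varphi bE$. Comparing GNS representations, we see that they extend normally to $P$. Since $F$ is a braided functor into the center, we also have
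\begin{equation}\label{left}
\rho_b(t)=1_b\otimes t.
\end{equation}

\begin{lemma}\label{pi}
The assignment $\pi(b,c)=\rho_b\si_c$ extends to a unitary tensor functor $\cX^\a\boxtimes(\cX^\a)^{\mathrm{mp}}\to\End(P)$. Its structure map $\pi(b,c)\pi(b',c')\to\pi(bb',c'c)$ is $b(\e(b'c',c)^*)$.
\end{lemma}

\begin{proof}
Let $t\in\Hom_\cX(b,b')$ and $t'\in\Hom_\cX(c,c')$. By (\ref{left}) and (\ref{ind}),
$$t\rho_b(t')=t\otimes t'=\rho_{b'}(t')t,\qquad
t\si_b(t')=\e(c',b')(t'\otimes t)\e(c,b)^*=\si_{b'}(t')t.$$
So $t$ intertwines $\rho_b$ with $\rho_{b'}$, and $\si_b$ with $\si_{b'}$. The same formulas show that $\rho$ is a tensor functor on $\cX^\a$, and that $\si$ is one on $(\cX^\a)^{\mathrm{mp}}$ with structure map $\e(c,b)^*:\si_b\si_c\to\si_{cb}$.

The Yang-Baxter equation, applied to the generators $t\in\Hom_\cX(\id,k)$, gives $\e(b,c)\in\Hom(\rho_b\si_c,\si_c\rho_b)$. By (\ref{ind}), this unitary is natural for all morphisms of $\cX^\a$, in both variables. Composing these unitaries gives the stated structure map, and its associativity follows from the braiding-fusion equations. Since $P$ is of type III, the functors extend to subobjects.
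\end{proof}

Let $\Omega$ be the GNS vector of $\varphi E$, and $P_1$ the basic construction for $A\subset P$ on $\overline{P\Omega}$. For $b\in\cB$, write $\pi_b=\pi(b,\bar b)$ and define
$$R_b\,x\Omega=\pi_b(x)\,\bar r_b\,\Omega,\qquad x\in P.$$
Since $E(\bar r_b^*\pi_b(x^*x)\bar r_b)=d_bE(x^*x)$, the operator $d_b^{-1/2}R_b$ is an isometry.

\begin{lemma}\label{family}
The operators $R_b$ extend to a Longo-Rehren family $\{R_\be\}_{\be\in\cX^\a}$ for $\pi$.
\end{lemma}

\begin{proof}
(L1) is immediate. By (\ref{left}), (L2) is the identity $(t\otimes1)\bar r_b=(1\otimes t^\vee)\bar r_c$ for $t\in\Hom_\cX(b,c)$. By naturality of the braiding,
$$b(\e(c\bar c,\bar b)^*)\,b\bar b(\bar r_c)\,\bar r_b=b(\bar r_c)\bar r_b=\bar r_{bc},$$
and this is (L3).

For (L4) we may take $b$ irreducible in $\cB$. Let $w\in\Hom(\id_P,\pi_{\bar b}\pi_b)$ be $\pi(r_b,r_b)$ composed with the inverse structure map. Note that $w\in A$. From (L2) and (L3) we get $w^*R_{\bar b}R_b=d_b$. Applied to $\Omega$, this gives $w^*\bar r_{\bar b}\bar r_b=d_b$. Now $w^*\bar r_{\bar b}$ lies in the one-dimensional space $\Hom_\cB(b\bar b,\id)$, so it equals $\bar r_b^*$. For $x,y\in P$ we then have
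\begin{align*}
E(x^*w^*\pi_{\bar b}(y)\bar r_{\bar b})
&=w^*E\bigl(\pi_{\bar b}(\pi_b(x)^*y)\bigr)\bar r_{\bar b}\\
&=w^*\bar r_{\bar b}\,E(\pi_b(x)^*y)
=E\bigl((\pi_b(x)\bar r_b)^*y\bigr).
\end{align*}
Hence $R_b^*=w^*R_{\bar b}$.

For a subobject $\be$ of $b$ with isometry $u$, put $R_\be=\pi(u^*,u^\vee)R_b$. By (L2) this does not depend on the choices, and the relations pass to subobjects.
\end{proof}

Let $Q\subset P$ be generated by $A$ and the spaces $\Hom(\iota_P,\iota_Pk)$ with $k$ transparent. So $A\subset Q$ is the generalized Longo-Rehren subfactor of the system $\cT$. Each subspace $A\,\Hom(\iota_P,\iota_Pk)$ is invariant under the modular group of $\varphi E$ \cite[Section 3]{ILP}. Hence there is a $\varphi E$-preserving expectation onto $Q$. Let $e_Q$ be its Jones projection.

\begin{proposition}\label{generate}
The von Neumann algebra generated by $P$ and the $R_\be$ is the basic construction $\lan P,e_Q\ran\subset P_1$.
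\end{proposition}

\begin{proof}
Let $k\in\cB$ be irreducible, $t\in\Hom(\iota_P,\iota_Pk)$ and $a\in A$. By (\ref{ind}),
$$\pi_b(at)\,\bar r_b=b\bar b(a)\,\e(k,b\bar b)\,m(k,b)^*\,k(\bar r_b)\,t.$$
If $k$ is transparent, the right side is $\bar r_b\,at$. So $\pi_b(q)\bar r_b=\bar r_bq$ for all $q\in Q$, and $R_b\,xe_Q=\pi_b(x)\bar r_be_Q$ for $x\in P$. The span of $Pe_QP$ is weakly dense in $\lan P,e_Q\ran$, and therefore $R_b\in\lan P,e_Q\ran$.

For general $k$, we multiply the displayed formula by $\bar r_b^*$ and find
$$d_b^{-1}\bar r_b^*R_b\,at\Omega=\overline{s(k,b)}\;at\Omega.$$
The subspaces $A\,\Hom(\iota_P,\iota_Pk)\Omega$ for inequivalent $k$ are orthogonal, and their span is dense. So the common fixed space of the operators $d_b^{-1}\bar r_b^*R_b$ is $\overline{Q\Omega}$. Thus $e_Q$ belongs to the algebra generated by $P$ and the $R_b$.
\end{proof}

Two more lemmas concern the non-degenerate case. For finite systems the first is \cite[Theorem 5.10]{BEK1}. The proof there sums over all sectors, so we need a different one.

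\begin{lemma}\label{all}
If the braiding on $\NXN$ is non-degenerate, then $\cX^\a=\cX$.
\end{lemma}

\begin{proof}
Replacing $\iota$ by an irreducible summand changes neither $\cX$ nor the sectors of the $\a^\pm_\la$. So we may assume that $\iota$ is irreducible.

Let $\gamma_0$ be the sum of all summands of $\gamma$ which lie in $\cX^\a$. In the basic construction for $N\subset M$, the algebra $M$ and the charged fields of these types span an intermediate subfactor. Passing to commutants, we get $N\subset\tilde N\subset M$ such that $\tilde N\subset M$ has canonical endomorphism $\gamma_0$. Let $\tilde\iota$ be the inclusion of $\tilde N$ into $M$. Then
$$\lan\a^+_\la\tilde\iota,\a^-_\la\tilde\iota\ran=\lan\a^+_\la,\a^-_\la\gamma_0\ran
=\lan\a^+_\la,\a^-_\la\gamma\ran=\lan\a^+_\la\iota,\a^-_\la\iota\ran.$$
So the inclusion $\Hom(\a^+_\la\tilde\iota,\a^-_\la\tilde\iota)\subset\Hom(\a^+_\la\iota,\a^-_\la\iota)$ is an equality. The second space contains $1$. Hence $\a^+_\la=\a^-_\la$ on $\tilde N$, for all $\la$.

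Let $\xi\in\tilde N\cap\Hom(\iota,\iota\nu)$ be non-zero, with $\nu\in\NXN$. Then $\e^+(\la,\nu)^*\xi=\e^-(\la,\nu)^*\xi$, and $E_N(\xi\xi^*)$ is a non-zero scalar. So $\nu$ is transparent, and $\nu=\id$. It follows that $\tilde N=N$ and $\gamma\in\cX^\a$. Finally $\iota\la\bar\iota=\a^+_\la\gamma\in\cX^\a$ for all $\la$.
\end{proof}

\begin{lemma}\label{full}
If the braiding on $\NXN$ is non-degenerate, then $\pi$ is fully faithful.
\end{lemma}

\begin{proof}
By Frobenius reciprocity, it suffices to show that $\Hom(\rho_\be,\si_{\be'})=0$ for $\be,\be'\in\MXM$ unless $\be=\be'=\id$.

Suppose that this space is non-zero. Restriction to $A$ and Lemma \ref{psi} show that $\be=\be'$. Writing $\be=(b,p)$, they also show that the intertwiner is a multiple of $p$. So $p\rho_b(t)=\si_b(t)p$ for all $t\in\Hom_\cX(c,c')$. Let $e_c:c\be\to\be c$ be the half-braiding of $F(c)$ evaluated at $\be$. By (\ref{ind}) and (\ref{left}), the last identity says
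$$(1_\be\otimes t)\,e_c=e_{c'}\,(t\otimes1_\be).$$
Thus the unitaries $e_c^*$ are natural for all morphisms of $\cX^\a$, which is $\cX$ by Lemma \ref{all}. They define a half-braiding of $\be$, and the resulting object of $Z(\cX)$ has trivial monodromy with every $F(c)$.

Let $z$ be the corresponding object of $Z(\cC)$. It has trivial monodromy with both $(\la,\e^+)$ and $(\la,\e^-)$. So its half-braiding at $\la$ equals both $\e^+(\la,z)^*$ and $\e^-(\la,z)^*$. Hence $z$ is transparent, and so it is a multiple of $\id$ with the trivial half-braiding. Since $\be$ is irreducible, $\be=\id$.
\end{proof}

Putting these together, we obtain the duality for arbitrary systems.

\begin{theorem}\label{dual}
Let $N\subset M$ be a type III subfactor of finite index, and $\NXN$ any braided system within which $\theta$ decomposes. Let $A\subset P$ be the generalized Longo-Rehren subfactor, with basic construction $P_1$.
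\begin{enumerate}
\item The operators $R_\be\in P_1$, $\be\in\cX^\a$, form a Longo-Rehren family. Together with $P$ they generate the basic construction for $Q\subset P$. This algebra is $P_1$ if and only if the braiding is non-degenerate.
\item If the braiding is non-degenerate, then $\pi$ embeds $\cX\boxtimes\cX^{\mathrm{mp}}$ fully into $\End(P)$. The sum $\sum_{\be\in\MXM}PR_\be$ is then direct, and it is a weakly dense $*$-subalgebra of $P_1$.
\item If the braiding is non-degenerate, then $A\subset P$ is isomorphic to the dual of the Longo-Rehren subfactor of $\MXM$, in the sense of \cite{K}, if and only if $\NXN$ is finite.
\end{enumerate}
\end{theorem}

\begin{proof}
For 1, by Lemma \ref{family} and Proposition \ref{generate}, it remains to decide when $Q=A$. This holds if $\cT=\{\id\}$. If $e\in\cT$ is non-trivial, then $\a^+_e=\a^-_e$, and $Q$ contains a non-zero field of type $e\otimes e^\opp$.

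For 2, we use Lemmas \ref{all} and \ref{full}. The sum is a $*$-algebra by (L1)--(L4), and it is dense by 1. For a finite set of $\be$'s, the tuples $(x_\be)$ with $\sum x_\be R_\be=0$ form a weakly closed sub-bimodule of the direct sum of the bimodules $P$ twisted by $\pi(\be,\bar\be)$. These bimodules are irreducible and inequivalent, so the sub-bimodule is a sum of some of them. It is zero, because no $R_\be$ vanishes.

In 3, the finite case is \cite[Theorem 2.7]{K}. If $\NXN$ is infinite, so is $\MXM$, since $\la\prec\bar\iota(\iota\la\bar\iota)\iota$. Then $M\otimes M^\opp\subset L$ is irreducible of infinite index. The operator valued weight dual to $E_L$ is unbounded, and by irreducibility it is unique up to a scalar \cite{Ko}. So the dual subfactor has no normal expectation, whereas $A\subset P$ has one.
\end{proof}

By Section \ref{sec:depth}, the infinite case does not occur for the system generated by an irreducible subfactor. Proposition \ref{finite} and Theorem \ref{dual} therefore give Kawahigashi's theorem without its finite depth hypothesis.

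\begin{theorem}\label{main}
Let $N\subset M$ be an irreducible type III subfactor of finite index, and let $\NXN$ be the system generated by $\theta$. If $\NXN$ has a non-degenerate braiding, then $\NXN$ and $\MXM$ are finite. Moreover, the generalized Longo-Rehren subfactor of the $\a^\pm$-induction is isomorphic to the dual of the Longo-Rehren subfactor of $\MXM$.
\end{theorem}

\begin{remark}
Take $N=M$ and the system $\{\si^k\}$ of Remark \ref{examples}. Then $P=A\rtimes\mathbb{Z}$ and $P_1=P\rtimes\mathbb{T}$. Up to unitaries in $P$, the $R_\be$ implement the dual action of the subgroup generated by $e^{4\pi it}$. This subgroup is dense exactly when $t$ is irrational, that is, when the braiding is non-degenerate. In general, the operators $d_b^{-1}\bar r_b^*R_b$ implement $A$-bimodular completely positive maps of the kind studied in \cite{BDG}.

The criterion in Theorem \ref{dual} concerns the canonical family $\{R_\be\}$. A degenerate braiding can still admit an unrelated abstract isomorphism, as for $N=M$ and a finite abelian group with the trivial braiding. We do not classify such coincidences.
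\end{remark}

\section{Conformal nets on $S^1$}

A conformal net here is a local M\"obius covariant net $\{N(I)\}$ of factors on $S^1$, with positive energy and a unique cyclic vacuum, as in \cite{GL}. We assume neither the split property, nor strong additivity, nor finiteness of the $\mu$-index.

Consider covariant DHR endomorphisms of finite index localized in an interval $I$. Their local and global intertwiners coincide \cite[Theorem 2.3]{GL}. So any countable family of them generates a system on the type III factor $N(I)$, and the statistics operators give a unitary braiding on it.

Let $\{N(I)\subset M(I)\}$ be an inclusion of conformal nets with finite index. By \cite{LR}, the dual canonical endomorphism $\theta$ of $N(I)\subset M(I)$ is a DHR endomorphism of the subnet, equivalent to the restriction of the vacuum representation of $\{M(I)\}$. Also by \cite{LR}, locality of $\{M(I)\}$ implies chiral locality. Uniqueness of the vacuum gives $\lan\theta,\id\ran=1$, so the subfactor is irreducible. Case 2 of Theorem \ref{depth} now applies.

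\begin{theorem}
For every finite index inclusion $\{N(I)\subset M(I)\}$ of conformal nets, the subfactor $N(I)\subset M(I)$ has finite depth.
\end{theorem}

Similarly, apply Corollary \ref{cyclo} to the system generated by one sector. If the braiding on all finite index sectors is non-degenerate, we can also enlarge this system, in countably many steps, to a non-degenerately braided one: at each step we add, for each non-trivial sector present, a sector having non-trivial monodromy with it. Case 1 of Theorem \ref{depth} then applies, and we obtain the following.

\begin{theorem}
Let $\la$ be an irreducible covariant sector of finite index of a conformal net $\{N(I)\}$, localized in $I$. Then the index $d_\la^2$ is a cyclotomic integer. If the braiding on the finite index covariant sectors of the net is non-degenerate, then $\la(N(I))\subset N(I)$ has finite depth.
\end{theorem}

\begin{thebibliography}{DMNO}
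\footnotesize

\bibitem[B]{B} M. Bischoff, Generalized orbifold construction for conformal nets, Rev. Math. Phys. {\bf 29} (2017), 1750002.

\bibitem[BDG]{BDG} M. Bischoff, S. Del Vecchio, L. Giorgetti, Compact hypergroups from discrete subfactors, J. Funct. Anal. {\bf 281} (2021), 109004.

\bibitem[BKL]{BKL} M. Bischoff, Y. Kawahigashi, R. Longo, Characterization of 2D rational local conformal nets and its boundary conditions: the maximal case, Doc. Math. {\bf 20} (2015), 1137--1184.

\bibitem[BEK1]{BEK1} J. B\"ockenhauer, D. E. Evans, Y. Kawahigashi, On $\a$-induction, chiral generators and modular invariants for subfactors, Commun. Math. Phys. {\bf 208} (1999), 429--487.

\bibitem[BEK2]{BEK3} J. B\"ockenhauer, D. E. Evans, Y. Kawahigashi, Longo-Rehren subfactors arising from $\a$-induction, Publ. RIMS {\bf 37} (2001), 1--35.

\bibitem[DMNO]{DMNO} A. Davydov, M. M\"uger, D. Nikshych, V. Ostrik, The Witt group of non-degenerate braided fusion categories, J. Reine Angew. Math. {\bf 677} (2013), 135--177.

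\bibitem[DG]{DG} S. Del Vecchio, L. Giorgetti, Infinite index extensions of local nets and defects, Rev. Math. Phys. {\bf 30} (2018), 1850002.

\bibitem[ENO]{ENO} P. Etingof, D. Nikshych, V. Ostrik, On fusion categories, Ann. of Math. {\bf 162} (2005), 581--642.

\bibitem[GL]{GL} D. Guido, R. Longo, The conformal spin and statistics theorem, Commun. Math. Phys. {\bf 181} (1996), 11--35.

\bibitem[HY]{HY} T. Hayashi, S. Yamagami, Amenable tensor categories and their realizations as AFD bimodules, J. Funct. Anal. {\bf 172} (2000), 19--75.

\bibitem[I]{I} M. Izumi, The structure of sectors associated with Longo-Rehren inclusions I, Commun. Math. Phys. {\bf 213} (2000), 127--179.

\bibitem[ILP]{ILP} M. Izumi, R. Longo, S. Popa, A Galois correspondence for compact groups of automorphisms of von Neumann algebras with a generalization to Kac algebras, J. Funct. Anal. {\bf 155} (1998), 25--63.

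\bibitem[K]{K} Y. Kawahigashi, Generalized Longo-Rehren subfactors and $\a$-induction, Commun. Math. Phys. {\bf 226} (2002), 269--287; arXiv:math/0107127.

\bibitem[KLM]{KLM} Y. Kawahigashi, R. Longo, M. M\"uger, Multi-interval subfactors and modularity of representations in conformal field theory, Commun. Math. Phys. {\bf 219} (2001), 631--669.

\bibitem[KR]{KR} L. Kong, I. Runkel, Morita classes of algebras in modular tensor categories, Adv. Math. {\bf 219} (2008), 1548--1576.

\bibitem[Ko]{Ko} H. Kosaki, Extension of Jones' theory on index to arbitrary factors, J. Funct. Anal. {\bf 66} (1986), 123--140.

\bibitem[L1]{L0} R. Longo, Minimal index and braided subfactors, J. Funct. Anal. {\bf 109} (1992), 98--112.

\bibitem[L2]{L1} R. Longo, A duality for Hopf algebras and for subfactors I, Commun. Math. Phys. {\bf 159} (1994), 133--150.

\bibitem[L3]{L2} R. Longo, Conformal subnets and intermediate subfactors, Commun. Math. Phys. {\bf 237} (2003), 7--30.

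\bibitem[LR]{LR} R. Longo, K.-H. Rehren, Nets of subfactors, Rev. Math. Phys. {\bf 7} (1995), 567--597.

\bibitem[LRo]{LRo} R. Longo, J. E. Roberts, A theory of dimension, $K$-Theory {\bf 11} (1997), 103--159.

\bibitem[Ma]{Ma} T. Masuda, Generalization of Longo-Rehren construction to subfactors of infinite depth and amenability of fusion algebras, J. Funct. Anal. {\bf 171} (2000), 53--77.

\bibitem[Mu]{Mu} M. M\"uger, Galois theory for braided tensor categories and the modular closure, Adv. Math. {\bf 150} (2000), 151--201.

\bibitem[NY]{NY} S. Neshveyev, M. Yamashita, Drinfeld center and representation theory for monoidal categories, Commun. Math. Phys. {\bf 345} (2016), 385--434; arXiv:1501.07390.

\bibitem[R1]{R1} K.-H. Rehren, Braid group statistics and their superselection rules, in: The Algebraic Theory of Superselection Sectors, World Scientific (1990), 333--355.

\bibitem[R2]{R3} K.-H. Rehren, On the range of the index of subfactors, J. Funct. Anal. {\bf 134} (1995), 183--193.

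\bibitem[R3]{R2} K.-H. Rehren, Canonical tensor product subfactors, Commun. Math. Phys. {\bf 211} (2000), 395--406.

\bibitem[S]{S} P. Schauenburg, The monoidal center construction and bimodules, J. Pure Appl. Algebra {\bf 158} (2001), 325--346.

\bibitem[XF]{X} F. Xu, New braided endomorphisms from conformal inclusions, Commun. Math. Phys. {\bf 192} (1998), 349--403.

\bibitem[XZ]{XZ} Z. Xu, Discrete $C^*$-Frobenius algebras and infinite-index extensions in algebraic quantum field theories, arXiv:2609.14961.

\end{thebibliography}
\end{document}
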